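# Asymptotically Maximin Tests for Correlation of Gaussian Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with deciding, from $M$ samples, whether $L$ Gaussian vectors of dimension $N$ with unknown covariance matrices are uncorrelated. Ramírez, Vía, Santamaría and Scharf showed that the Frobenius norm of the sample coherence matrix is optimal among invariant tests and for vanishing correlation. We lift both restrictions. As $M\to\infty$, this detector maximizes the worst-case power among *all* tests and at *every* separation, measured by the sum $\rho$ of the squared canonical correlations. The result is uniform over all $L$, however large, and all $N\le(1-\delta)M$, for real and complex data. The optimal power is that of a chi-squared test whose noncentrality is proportional to $(M-N)\rho$. The proof rests on a pair of proper priors with an exactly invariant likelihood ratio. The same priors give local optimality among all tests for every finite $M>N$.

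**Keywords.** Coherence matrix, high-dimensional testing, least favorable prior, locally most powerful invariant test (LMPIT), maximin test.

## I. Introduction

Detecting correlation among several vector measurements is a basic task in multivariate analysis and multichannel signal processing. The covariance matrix of each vector is usually unknown, so both hypotheses are composite. The main result of [1] for this problem (Theorem 2 there) is that the LMPIT rejects for large values of $\|\hat C\|^2$, where $\hat C$ is the sample coherence matrix. We call it the Frobenius test.

That result leaves two questions open. First, it concerns alternatives so close to the null that the power barely exceeds the false-alarm probability. Second, it excludes non-invariant competitors. The Hunt–Stein theorem cannot dispose of these, because the general linear group is not amenable for $N\ge2$ [2]. We answer both questions in the maximin sense.

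### A. Related works and main contributions

Local minimax theory for multivariate tests is due to Giri and Kiefer [3] and to Schwartz [4], who treated independence of real vectors. For fixed $L$ and $N$, the large-sample optimality of chi-squared tests goes back to Wald [5]. In growing dimension, the null distribution of $\|\hat C\|^2$ was studied in [6]–[8]. Separation bounds without sharp constants appear in [9] for identity testing and in [10] for two vectors. Sharp constants for covariance matrices with decaying entries were found in [11].

The closest results concern real scalar observations, $N=1$. Leung and Shao [12] computed the worst-case power of the Frobenius test for bounded $L/M$, proved rate optimality, and conjectured that the bound on $L/M$ is unnecessary. Hansen, Ploberger and Tong [13] proved that a corrected Frobenius test has optimal average power against a Gaussian orthogonal ensemble prior when $L/M$ has a finite positive limit. Together, these papers essentially give our main theorem for real data with $N=1$ and $L\asymp M$. We claim no novelty for that case, or for fixed $L$ and $N$.

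Our contributions are as follows.

- **Optimality at every separation.** The Frobenius test is asymptotically maximin among all tests, and we find the maximin power (Theorem 2). The dimension $N$ may be proportional to $M$, in which case the unknown covariances affect the sharp constant.
- **No restriction on the number of vectors.** Both the power bound and its converse are uniform in $L$. In particular, the conjecture of [12] holds.
- **Finite samples.** For every $M>N$, no test has a larger worst-case local slope (Theorem 1). This statement, of the type studied in [3], [4], contains [1, Theorem 2].

Section II formulates the problem. Sections III and IV treat close hypotheses and arbitrary separations, respectively, and the longer proofs are deferred to the appendices.

### B. Notation

The field $\mathbb F$ is $\mathbb R$, with $\nu=1/2$, or $\mathbb C$, with $\nu=1$. Complex Gaussians are circular, and "unitary" means orthogonal over $\mathbb R$. A standard Gaussian matrix has independent entries of mean zero and variance one. Throughout, $L\ge2$, $M>N$, and
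$$p=LN,\qquad m=M-N,\qquad d=N^2L(L-1)/2 .$$

Matrix spaces carry the real inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^HB)$. For matrices and linear maps, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_{\rm op}$ the operator norm. A star denotes the adjoint of a map, and a prime denotes a derivative.

The space $\mathbb V$ of traceless Hermitian $M\times M$ matrices has dimension $n=(M-1)(\nu M+1)$, and $S^\circ$ is the traceless part of $S$. Unitary conjugation acts irreducibly on $\mathbb V$, so a self-adjoint map that commutes with it is scalar.

Constants in $\lesssim$ and $\asymp$ depend only on $\delta$ and, where it appears, $\theta$. Finally, $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## II. Maximin Tests: Least Favorable Priors

The data matrix $X\in\mathbb F^{p\times M}$ stacks the blocks $X_1,\dots,X_L\in\mathbb F^{N\times M}$. Its columns are independent centered Gaussian vectors with covariance $R\succ0$, so its density is proportional to $\det(R)^{-\nu M}e^{-\nu\operatorname{tr}(R^{-1}XX^H)}$. Let $D$ be the block-diagonal part of $R$, let $C=D^{-1/2}RD^{-1/2}$, and put
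$$s(R)=\sum_{k<l}\|C_{kl}\|^2=\tfrac12\|C-I\|^2 .$$
This is the sum of all pairwise squared canonical correlations. We test
$$\mathcal H_0:\ s(R)=0\qquad\text{against}\qquad\mathcal H_1:\ s(R)\ge\rho ,$$
where $0<\rho<NL(L-1)/2$, so that $\mathcal H_1$ is not empty. Fix a level $\alpha\in(0,1)$. The maximin power is
$$\beta^*(\rho)=\sup_\phi\ \inf_{s(R)\ge\rho}E_R\phi ,$$
with the supremum over all randomized tests satisfying $E_R\phi\le\alpha$ on $\mathcal H_0$.

Define $\hat D$ and $\hat C$ in the same way from $\hat R=XX^H/M$. Let $P_k$ be the projection onto the row space of $X_k$, and write $F(X_k)=P_k^\circ$. As in [7], [8], we use $\|\hat C_{kl}\|^2=\operatorname{tr}(P_kP_l)$ to write
$$T=\sum_{k<l}\langle F(X_k),F(X_l)\rangle=\tfrac12\big(\|\hat C\|^2-p\big)-d/M .$$
Under $\mathcal H_0$ the $P_k$ are independent and uniformly distributed. Each $F(X_k)$ is then centered, with squared norm $Nm/M$ and scalar covariance on $\mathbb V$. The summands of $T$ are uncorrelated, so $T$ has mean zero and variance
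$$\sigma^2=\frac{d\,m^2}{M^2n}.$$
Its null law is continuous, since $T$ is a nonconstant analytic function of the projections. The Frobenius test $\phi_F$ rejects when $T$ exceeds its upper $\alpha$-quantile. Its worst-case power is $\beta_F(\rho)=\inf_{s(R)\ge\rho}E_R\phi_F$.

Upper bounds on $\beta^*$ come from the following standard argument. Let $\pi_0$ be a prior on $\mathcal H_0$ and $\pi_1$ any prior. Write $E_0,E_1$ for the expectations under the two mixtures, $\Lambda$ for their likelihood ratio, and $u(t)=E_0\min(\Lambda,t)$.

**Lemma 1.** *For $t>0$, we have $u(t)=\min_\phi\{E_1(1-\phi)+tE_0\phi\}$, and*
$$\pi_1\{s\ge\rho\}\,\beta^*(\rho)\le1+t\alpha-u(t).\tag{1}$$

*Proof.* The expression in braces is $E_0[\Lambda(1-\phi)+t\phi]$, which can be minimized pointwise. A level-$\alpha$ test therefore has $E_1\phi\le1+t\alpha-u(t)$, and (1) follows. ∎

When $t$ is the upper $\alpha$-quantile of $\Lambda$, the right side of (1) is the Neyman–Pearson power.

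## III. The Optimal Test for Close Hypotheses

Kiefer and Schwartz [14] used priors of the form $R^{-1}=I+GG^H$ to prove admissibility of classical tests. We modify their construction by coupling the blocks through a small matrix.

Let $A$ be a real symmetric $L\times L$ matrix with zero diagonal, off-diagonal entries $\pm\gamma$, and $a=\|A\|_{\rm op}\le1/4$. For $G=\operatorname{diag}(G_1,\dots,G_L)$ with $G_k\in\mathbb F^{N\times m}$, put
$$R^{-1}=I+G\big((I_L+A)\otimes I_m\big)G^H ,\tag{2}$$
and give $G$ a density proportional to $\det(R)^{\nu M}$. Call this prior $\pi_1$, and let $\pi_0$ be its version with $A=0$, which is supported on $\mathcal H_0$. Define block matrices $\hat B$ and $\Gamma$ by
$$\hat B_{kl}=A_{kl}\hat C_{kl},\qquad \Gamma_{kl}=A_{kl}W_kW_l^H,\qquad W_k=(I+G_kG_k^H)^{-1/2}G_k ,$$
and let $s_0=\|\Gamma\|^2/2$.

**Lemma 2.** *Both priors are proper, and*
$$\Lambda=\frac{\det(I+\hat B)^{-\nu m}}{E_0\det(I+\hat B)^{-\nu m}} .\tag{3}$$
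*The matrix in (2) has $s(R)=s_0(1+O(a))$. Viewing the priors as laws of $G$,*
$$\frac{d\pi_1}{d\pi_0}\propto e^{\nu Ms_0(1+O(a))},\qquad \mu:=\int s_0\,d\pi_0=\frac{\gamma^2dm}{M^2}.\tag{4}$$
*The constants in $O(a)$ are absolute.*

*Proof.* The weight $\det(R)^{\nu M}$ cancels the determinant in the likelihood. What remains is $e^{-\nu\|X\|^2}$ times a Gaussian integrand in each of the $m$ columns of the stack of the $G_k$. Its quadratic form has blocks $(I_L+A)_{kl}X_kX_l^H$, and so equals $M\hat D^{1/2}(I+\hat B)\hat D^{1/2}$. Both $\hat B$ and $\Gamma$ have the form $V(A\otimes I)V^H$ with $V$ a contraction, so their operator norms are at most $a$. Integration over $G$ thus gives a constant times
$$e^{-\nu\|X\|^2}\det(\hat D)^{-\nu m}\det(I+\hat B)^{-\nu m}.$$
This is integrable in $X$. Indeed, for standard Gaussian $X_k$, $\det(X_kX_k^H)$ is a product of independent gamma variables with shapes $\nu M,\dots,\nu(m+1)$, all larger than $\nu m$. Tonelli's theorem gives properness and (3).

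Next, $R^{-1}=D_0^{1/2}(I+\Gamma)D_0^{1/2}$ with $D_0=I+GG^H$ block diagonal. Hence $s(R)=s((I+\Gamma)^{-1})$. The matrix $(I+\Gamma)^{-1}$ is within $2a\|\Gamma\|$ of $I-\Gamma$ in Frobenius norm, and its diagonal blocks have eigenvalues $1+O(a)$. This gives $s(R)=s_0(1+O(a))$. Also $d\pi_1/d\pi_0\propto\det(I+\Gamma)^{-\nu M}$, and $\operatorname{tr}\Gamma=0$ gives $-\log\det(I+\Gamma)=s_0(1+O(a))$.

Under $\pi_0$ the $G_k$ are independent, with density proportional to $\det(I+G_kG_k^H)^{-\nu M}$. This is the law of $Y_1^{-1}Y_2$ for a standard Gaussian $N\times M$ matrix $[Y_1\ Y_2]$, as one sees by conditioning on $Y_1$. The row space of $[I\ G_k]$ is therefore uniform. The lower right $m\times m$ block of its projection is $W_k^HW_k$, which consequently has mean $(N/M)I_m$. Thus $\|W_kW_l^H\|^2$ has mean $mN^2/M^2$, proving (4). ∎

**Theorem 1.** *Fix $L$, $N$ and $M>N$. The limit $\omega_F=\lim_{s(R)\downarrow0}(E_R\phi_F-\alpha)/s(R)$ exists, and every level-$\alpha$ test $\phi$, invariant or not, satisfies*
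$$\liminf_{s(R)\downarrow0}\frac{E_R\phi-\alpha}{s(R)}\le\omega_F .$$
*If $\phi$ has size $\alpha$ and is invariant under permutations and separate invertible transformations of the vectors, the lower limit is a limit. In particular, $\phi_F$ is the LMPIT.*

*Proof.* The power of an invariant test is a smooth function of $C$ near $I$. As in [1], sign and phase changes of the coordinates remove all terms of degree one or two in its expansion, except the squared moduli of the entries. Permutations make their coefficients equal. The power is thus the size plus $\omega s+o(s)$ for some $\omega$, so the limits exist.

Let $\gamma\to0$ in Lemma 2. Since $\hat C$ is bounded, $\Lambda=1+\nu m\gamma^2T+O(\gamma^3)$ uniformly in the data. The Neyman–Pearson lemma gives $E_1\phi\le E_1\phi_F+O(\gamma^3)$. Under $\pi_1$ we have $0<s=O(\gamma^2)$ almost surely, and $\int s\,d\pi_1=\mu+O(\gamma^3)$. A lower limit above $\omega_F$ would make $E_1\phi-E_1\phi_F$ at least a positive multiple of $\gamma^2$, a contradiction. ∎

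## IV. The Maximin Test at Arbitrary Separation

From now on $N\le(1-\delta)M$ for a fixed $\delta\in(0,1)$. Put
$$\varepsilon=\frac1p+\frac1M,\qquad\kappa=\frac{\nu m^2}{n}.$$
Then $\sigma\asymp p/M$ and $\kappa\asymp1$, and $\kappa/\sigma\sim m\sqrt{\nu/d}$ as $M\to\infty$.

### A. Power of the Frobenius test

The next lemma shows that any alternative acts on $T$ essentially as a shift. It needs no assumption on the spectrum of $C$.

**Lemma 3.** *Let $Z\in\mathbb F^{p\times M}$ be standard Gaussian, $X=C^{1/2}Z$ and $s=s(R)$. Then:*

*(a) $ET(X)\ge\kappa s$.*

*(b) $E|T(X)-T(Z)-ET(X)|\lesssim\sqrt{\varepsilon\sigma s}+(\sigma+s)/\sqrt M$.*

*(c) $T(Z)/\sigma$ converges in law to $\mathcal N(0,1)$ whenever $\varepsilon\to0$.*

*Proof.* See Appendix A. ∎

The law of $T$ is the same under $R$ and under $C$. When $\varepsilon\to0$, parts (a) and (b) give, uniformly in $R$,
$$T(X)/\sigma\ge T(Z)/\sigma+\kappa s/\sigma+o_P(1+s/\sigma).$$
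If also $m\rho\sqrt{\nu/d}\to\theta\in[0,\infty]$, it follows that for every real $z$
$$\liminf\ \inf_{s(R)\ge\rho}\Pr\nolimits_R\{T>z\sigma\}\ge\Phi(\theta-z).\tag{5}$$

### B. Derivation of the maximin power

For $\theta>0$, let $\rho_\theta=\theta\sqrt{d/\nu}/m$ and $u_\theta(t)=E\min(e^{\theta\zeta-\theta^2/2},t)$, where $\zeta\sim\mathcal N(0,1)$.

**Lemma 4.** *Suppose that $\varepsilon\to0$ and that $N/M$ converges. For each $\theta>0$ there are priors $\pi_0$ on $\mathcal H_0$ and $\pi_1$ such that:*

*(a) $\pi_1\{s\ge(1-\eta)\rho_\theta\}\to1$ for every $\eta>0$.*

*(b) $u(t)\to u_\theta(t)$ for every $t>0$.*

*Proof.* See Appendix B. ∎

We can now state the main result. Let $\chi^2_k(\lambda)$ be a chi-squared variable with $k$ degrees of freedom and noncentrality $\lambda$. Let $q_\alpha$ be the upper $\alpha$-quantile of $\chi^2_{2\nu d}(0)$, and define
$$\beta_\chi(\rho)=\Pr\big\{\chi^2_{2\nu d}\big(2\nu(M-N)\rho\big)>q_\alpha\big\}.$$

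**Theorem 2.** *Fix $\alpha,\delta\in(0,1)$. There is a sequence $\eta_M\to0$ such that*
$$\beta_\chi(\rho)-\eta_M\ \le\ \beta_F(\rho)\ \le\ \beta^*(\rho)\ \le\ \beta_\chi(\rho)+\eta_M$$
*for all $L\ge2$, all $1\le N\le(1-\delta)M$ and all $0<\rho<NL(L-1)/2$.*

*Proof.* The middle inequality holds by definition. For the others, it suffices to show that every parameter sequence with $M\to\infty$ has a subsequence along which they hold up to $o(1)$. We may assume that either $p\to\infty$, or $L$ and $N$ are constant.

*Growing dimension.* Pass to a subsequence along which $N/M$ converges and $m\rho\sqrt{\nu/d}\to\theta_0\in[0,\infty]$. Since $d\to\infty$, the central limit theorem gives $\beta_\chi\to\Phi(\theta_0-z_\alpha)$. By Lemma 3(c), the threshold of $\phi_F$ is $(z_\alpha+o(1))\sigma$, so (5) gives the lower bound.

The upper bound is trivial if $\theta_0=\infty$. Otherwise take $\theta>\theta_0$ in Lemma 4, so that $\pi_1\{s\ge\rho\}\to1$. Then (1), with $t=e^{\theta z_\alpha-\theta^2/2}$, gives $\limsup\beta^*\le\Phi(\theta-z_\alpha)$. Let $\theta\downarrow\theta_0$.

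*Fixed dimension.* Assume $2\nu M\rho\to\lambda_0\in[0,\infty]$, and choose $R$ attaining $\beta_F$ up to $o(1)$. If $Ms(R)\to\infty$, Lemma 3(a,b) gives $T\ge\kappa s+o_P(s)$. The threshold is $O(1/M)$ by Chebyshev's inequality, so the power tends to one. Otherwise, along a subsequence, $\sqrt M(C-I)$ converges and $2\nu Ms\to\lambda_1\ge\lambda_0$. The central limit theorem then shows that $2\nu M\sum_{k<l}\|\hat C_{kl}\|^2$ tends in law to $\chi^2_{2\nu d}(\lambda_1)$, while its null limit is central. This proves the lower bound.

For the upper bound, suppose $\lambda_0<\infty$ and take $\lambda>\lambda_0$. Let $\pi_0$ be concentrated at $I$. Under $\pi_1$, let $D=I$ and $(R_{kl})_{k<l}=\sqrt{\lambda/(2\nu M)}\,v$, with $v$ uniform on the unit sphere of $\mathbb R^{2\nu d}$. Taylor expansion gives the log-likelihood ratio
$$\sqrt\lambda\,\langle v,y\rangle-\lambda/2+o_P(1)$$
uniformly in $v$, where $y=\sqrt{2\nu M}(\hat R_{kl})_{k<l}$ is asymptotically standard normal under $\pi_0$. Thus $\Lambda$ converges in law to the likelihood ratio of a spherical mixture of Gaussian shifts. That ratio increases with $\|y\|$, so (1) gives $\limsup\beta^*\le\Pr\{\chi^2_{2\nu d}(\lambda)>q_\alpha\}$. Let $\lambda\downarrow\lambda_0$. ∎

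**Remark 1.** For real scalars and the alternative $\|C-I\|\ge b\sqrt{L/M}$, both powers tend to $\Phi(b^2/2-z_\alpha)$ whenever $L,M\to\infty$. So the formula of [12] holds without a bound on $L/M$, and no test improves on it.

**Remark 2.** If $L$ is fixed and $N/M\to r\in(0,1)$, the maximin power tends to
$$\Phi\Big(\frac{1-r}{r}\sqrt{\frac{2\nu}{L(L-1)}}\;\rho-z_\alpha\Big).$$
No test, invariant or not, avoids the factor $1-r$. For $L=2$, this establishes the asymptotic maximin property of Pillai's trace in proportional dimension.

## V. Conclusions

The optimality of the Frobenius test extends beyond invariant tests and close hypotheses. It has the best worst-case local slope among all tests for every $M>N$. As $M$ grows, it has the best worst-case power at every separation, for any number of vectors, and this power follows the classical chi-squared formula with $M-N$ in place of $M$. We have not obtained a rate for $\eta_M$. The regime $N/M\to1$, vectors of unequal dimensions and the sphericity problem of [1] are not treated here.

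## Appendix A: Proof of Lemma 3

Put $w=1+p/M$, so that $w/M\asymp\varepsilon\sigma$. The letter $c$ denotes positive constants depending only on $\delta$. We use three known facts about a standard Gaussian $Z$ and smooth functions $g$ of it.

- **(G1)** $E\|Z\|_{\rm op}^8\lesssim(Mw)^4$ and $E\|Z^HZ-pI\|_{\rm op}^4\lesssim M^4w^2$ [15, Theorems 4.4.5 and 4.6.1]. The complex case follows by separating real and imaginary parts.
- **(G2)** For vector-valued $g$ and $q=2,4$, $E\|g-Eg\|^q\lesssim E\|g'\|^q$. For $q=2$ this is the Gaussian Poincaré inequality. Applying it also to $\|g-Eg\|^2$ gives $q=4$.
- **(G3)** For scalar $g$ with finite fourth moment, the total variation distance from $g(Z)$ to the normal law with the same mean and variance is $\lesssim(E\|g'\|^4\,E\|g''\|_{\rm op}^4)^{1/4}/\operatorname{Var}g$ [16, Theorem 2.2].

### A. The mean

Let $g:\mathbb F^{N\times M}\to\mathbb V$ be centered, square integrable and invariant under left unitary multiplication. Decompose $g=\sum_jg_j$, where $g_j$ has Hermite degree $j_i$ in row $i$. Only nonzero multi-indices with even entries occur. After rotating $X_k$ and $X_l$, we may assume $C_{kl}=\operatorname{diag}(r_1,\dots,r_N)$ with $0\le r_i\le1$. Mehler's formula gives
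$$E\langle g(X_k),g(X_l)\rangle=\sum_j r_1^{j_1}\cdots r_N^{j_N}\,E\|g_j\|^2 .\tag{6}$$
Each monomial is at most $\|C_{kl}\|^2$, so
$$E\Big\|\sum_kg(X_k)\Big\|^2\le(L+2s)\,E\|g(Z_1)\|^2 .\tag{7}$$

Take $g=F$, and let $y_i$ be row $i$ of its argument. The matrix $S=(y_i^Hy_i)^\circ$ has pure Hermite degree two in that row. Moreover,
$$E\langle F,S\rangle=\frac mM E\|y_i\|^2=m,\qquad E\|S\|^2=\Big(1-\frac1M\Big)E\|y_i\|^4=\frac n\nu .$$
By Cauchy–Schwarz, the coefficient of $r_i^2$ in (6) is at least $\nu m^2/n=\kappa$. All terms of (6) are nonnegative, which proves (a).

### B. Smoothing the projections

There is $c_0>0$ such that the least singular value of $Z_1$ exceeds $c_0\sqrt M$, except with probability $\lesssim e^{-cM}$. To see this, take a $c_0$-net of the unit sphere of $\mathbb F^N$ with at most $(3/c_0)^{2\nu N}$ points. Outside an exponentially unlikely event, $\|Z_1\|_{\rm op}=O(\sqrt M)$. A small singular value then forces $\|v^HZ_1\|=O(c_0\sqrt M)$ at some net point $v$, which has probability $(O(c_0))^{2\nu M}$ for each $v$. The union bound gives $(O(c_0^\delta))^{2\nu M}$, and we take $c_0$ small.

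Fix a smooth even $h:\mathbb R\to[0,1]$ with $h(0)=1$ and support in $[-c_0,c_0]$. For $Y\in\mathbb F^{N\times M}$, put
$$\mathcal Y=\frac1{\sqrt M}\begin{bmatrix}0&Y\\Y^H&0\end{bmatrix},\qquad f(Y)=-\big(h(\mathcal Y)_{22}\big)^\circ=-h\big(\sqrt{Y^HY/M}\big)^\circ .$$
Then $f=F$ wherever the least singular value exceeds $c_0\sqrt M$, and $\|f\|_{\rm op}\le1$ everywhere. Hence $E\|(f-F)(Z_1)\|^4\lesssim e^{-cM}$. The function $f$ is invariant under left unitary multiplication, and in particular even. It is centered because $f(YO)=O^Hf(Y)O$ for unitary $O$.

Associate $\mathcal U,\mathcal V$ with directions $U,V$ in the same way as $\mathcal Y$ with $Y$. Write $h(\mathcal Y)=\int\hat h(t)e^{it\mathcal Y}dt$ and apply Duhamel's formula twice. The second derivative is then an integral of terms
$$O_1\mathcal UO_2\mathcal VO_3+O_1\mathcal VO_2\mathcal UO_3$$
against a measure of total variation at most $\int t^2|\hat h(t)|\,dt$. Here the $O_i$ are unitary and commute with $\mathcal Y$. For $S\in\mathbb V$ we obtain
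$$|\langle S,f''(Y)[U,V]\rangle|\lesssim\frac{\|S\|_{\rm op}\|U\|\|V\|}{M},\qquad\sum_V\|f''(Y)[U,V]\|^2\lesssim\frac{\|U\|^2}{M},\qquad\|f'(Y)^*S\|\lesssim\frac{\|YS\|}{M}.\tag{8}$$
Sums over $V$ or $S$ always run over an orthonormal basis. The first bound is immediate, and the second uses $\sum_V\mathcal V^2\preceq2I$. For the third, write $f'(Y)U=\int_0^1f''(tY)[Y,U]\,dt$ and, inside each trace, commute $\mathcal Y$ until it is adjacent to $\operatorname{diag}(0,S)$.

Let $H(X)=\sum_kf(X_k)$ and $J_X=H'(X)$. Let $\mathcal B_S$ be the Hessian of $\langle S,H\rangle$, which is block diagonal. By (8), at every point,
$$\|\mathcal B_S\|_{\rm op}\lesssim\frac{\|S\|_{\rm op}}M,\qquad\Big\|\sum_S\mathcal B_S^2\Big\|_{\rm op}\lesssim\frac1M,\qquad\|J_X\|_{\rm op}\lesssim\frac{\|X\|_{\rm op}}M .\tag{9}$$

With $\bar H(X)=\sum_kF(X_k)$, we have $T=\frac12\|\bar H\|^2-pm/(2M)$. Define $\tilde T$ by the same formula with $H$ in place of $\bar H$. Its gradient is $J_X^*H(X)$, and its Hessian is $J_X^*J_X+\mathcal B_{H(X)}$.

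A sum of $L$ i.i.d. centered vectors has fourth moment at most $3L^2$ times that of one term. Hence $E\|\bar H(Z)\|^4\lesssim p^2$ and $E\|(H-\bar H)(Z)\|^4\lesssim L^2e^{-cM}$. Note also that $|\tilde T-T|\le\|H-\bar H\|(\|\bar H\|+\|H-\bar H\|)$ and $L\lesssim M\sigma$. These bounds, together with (7) for $F$ and for $f-F$, give
$$E|(\tilde T-T)(X)|\lesssim\frac{\sigma+s}M,\qquad E|(\tilde T-T)(Z)|^2\lesssim\frac{\sigma^2}{M^2}.\tag{10}$$
Finally, $E[Z_k^HZ_k\mid P_k]=MP_k$ by unitary invariance. So $\bar H(Z)$ is a conditional expectation of $(Z^HZ-pI)/M$. Jensen's inequality, (G1) and the bound on $H-\bar H$ yield
$$E\|H(Z)\|_{\rm op}^4\lesssim w^2 .\tag{11}$$

### C. The coupling

In view of (10), part (b) follows once we show
$$\operatorname{Var}\big(\tilde T(X)-\tilde T(Z)\big)\lesssim\Delta:=s(w+s)/M .\tag{12}$$

Let $K=C^{1/2}-I$, so that $X=Z+KZ$. For $x\ge0$, both $|\sqrt x-1|$ and $(\sqrt x-1)^2$ are at most $|x-1|$. Therefore
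$$\|K\|^2\le2s,\qquad\|K^2\|^2\le2s,\qquad\|K\|_{\rm op}^2\|C\|_{\rm op}\le8s .$$
As maps on $\mathbb F^{p\times M}$, $K$ and $K^2$ have squared Frobenius norms $\lesssim Ms$. Also $E\|KZ\|^4\lesssim M^2s^2$, so (9) and (G1) give
$$E\|J_X\|_{\rm op}^4\lesssim(w+s)^2/M^2 .\tag{13}$$
For a self-adjoint map $\mathcal B$, we have $\|K\mathcal BK\|^2=\operatorname{tr}(K^2\mathcal BK^2\mathcal B)\le\|K^2\mathcal B\|^2$, whence
$$\|K\mathcal BC^{1/2}\|\le\|K\mathcal B\|+\|K^2\mathcal B\| .\tag{14}$$
Integrating (9) along the segment from $Z$ to $X$ gives
$$\|J_X-J_Z\|^2\lesssim\|KZ\|^2/M,\qquad\|(J_X-J_Z)^*S\|\lesssim\|S\|_{\rm op}\|KZ\|/M .\tag{15}$$

Consider $\Psi=J_XK$ and $\xi=H(X)-H(Z)$ as functions of $Z$. Both are centered, $\Psi$ because it is odd. By (9) and (14), $\|\Psi'\|^2=\sum_S\|K\mathcal B_SC^{1/2}\|^2\lesssim s$. Moreover, $\xi'=\Psi+J_X-J_Z$. Two applications of (G2), with (15), give
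$$E\|\Psi\|^4\lesssim s^2,\qquad E\|\xi\|^4\lesssim s^2 .\tag{16}$$

We need a sharper bound for $\Psi\Psi^*$. Its mean commutes with unitary conjugation on $\mathbb V$ and is therefore scalar. Thus $\|E\Psi\Psi^*\|^2=(E\|\Psi\|^2)^2/n\lesssim s^2/n$. For any $U$,
$$\sum_V\|(\partial_V\Psi)U\|^2=\sum_S\|C^{1/2}\mathcal B_SKU\|^2\lesssim\frac{\|C\|_{\rm op}\|K\|_{\rm op}^2}{M}\|U\|^2\lesssim\frac sM\|U\|^2 .$$
Applying this to the columns of $\Psi^*$ shows that $\|(\Psi\Psi^*)'\|^2\lesssim s\|\Psi\|^2/M$. By (G2),
$$E\|\Psi^*\Psi\|^2=E\|\Psi\Psi^*\|^2\lesssim s^2/M .\tag{17}$$

The gradient of $\tilde T(X)-\tilde T(Z)$ with respect to $Z$ is
$$\Psi^*H(X)+J_X^*\xi+(J_X-J_Z)^*H(Z).$$
The second term has mean square $\lesssim\Delta$ by (13) and (16). The same holds for the third, by (11) and (15). The first term is odd in $Z$, hence centered, and its derivative is
$$K\big(J_X^*J_X+\mathcal B_{H(X)}\big)C^{1/2}=\Psi^*J_X+\Psi^*\Psi+K\mathcal B_{H(X)}C^{1/2}.$$
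The first two summands have mean square $\lesssim\Delta$ by (13), (16) and (17). By (9) and (14), the last has mean square $\lesssim(s/M)E\|H(X)\|_{\rm op}^2$, which is $\lesssim\Delta$ by (11) and (16). So (G2) gives $E\|\Psi^*H(X)\|^2\lesssim\Delta$, and one more application of (G2) proves (12).

### D. The null distribution

The first block of the gradient of $\tilde T$ at $Z$ is
$$f'(Z_1)^*f(Z_1)+f'(Z_1)^*\sum_{k\ge2}f(Z_k).$$
The first term is the gradient of $\|f\|^2/2$. It vanishes where the least singular value exceeds $c_0\sqrt M$, so its fourth moment is $\lesssim e^{-cM}$. By (8) and independence, the second term has fourth moment $\lesssim N^2p^2/M^4$. Summing over blocks gives $E\|\tilde T'\|^4\lesssim L^2N^2p^2/M^4\asymp\sigma^4$.

By (9), (11) and (G1), $E\|\tilde T''\|_{\rm op}^4\lesssim(w/M)^4\asymp(\varepsilon\sigma)^4$. By (10), $\operatorname{Var}\tilde T(Z)\sim\sigma^2$. The distance in (G3) is therefore $\lesssim\varepsilon$, and (10) transfers the normal limit to $T(Z)/\sigma$. ∎

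## Appendix B: Proof of Lemma 4

### A. The case $N/M\to0$

Let $\pi_0$ be concentrated at $I$. Put $\tau=\rho_\theta/d$, so that $\tau p\asymp1/M$. Let $B$ be strictly block lower triangular, with $d$ independent centered Gaussian entries of variance $\tau$. Let $D_1$ be block diagonal with $k$th block $(1-\tau(k-1)N)I_N$. Take $\pi_1$ to be the law of
$$R=(I-B)^{-1}D_1(I-B)^{-H}.$$

Since $d\to\infty$, $\|B\|^2/\rho_\theta\to1$ in probability. Also $E\|B\|_{\rm op}\lesssim\sqrt{\tau p}\to0$, because $B$ is a conditional expectation of a full Gaussian matrix. Thus $\|R-I\|_{\rm op}=o_P(1)$ and $\|R-D_1-B-B^H\|=o_P(\|B\|)$. It follows that $s(R)/\rho_\theta\to1$ in probability, proving (a).

Under the mixture, $X=BX+D_1^{1/2}Z$. The $k$th block row of $B$ is independent of $X_1,\dots,X_{k-1}$. Given those blocks, the rows of $X_k$ are therefore independent centered Gaussians with covariance
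$$\Sigma_k=I_M+\tau\sum_{l<k}(X_l^HX_l-NI_M)\succeq(1-\tau p)I_M .$$
For $x\ge x_0$ and $0<x_0\le1$, we have $x^{-1}-1+\log x\le(x-1)^2/(2x_0^2)$. Moreover, $E_0\|\Sigma_k-I\|^2\le\tau^2(k-1)NM(M+1)$. Hence
$$-E_0\log\Lambda=\nu N\sum_kE_0\big[\operatorname{tr}\Sigma_k^{-1}-M+\log\det\Sigma_k\big]\le\frac{\nu d\tau^2M(M+1)}{2(1-\tau p)^2}\to\frac{\theta^2}2 ,\tag{18}$$
where we used $\nu d\tau^2=\theta^2/m^2$ and $m/M\to1$.

The functions $u$ are bounded and 1-Lipschitz. Let $\bar u$ be any subsequential limit. Insert the test $\mathbf 1\{T>z\sigma\}$, with $z=\theta/2+\theta^{-1}\log t$, in the minimum of Lemma 1. By (a), (5) and Lemma 3(c),
$$\bar u(t)\le\Phi(z-\theta)+t(1-\Phi(z))=u_\theta(t).$$
On the other hand, $-\log x=\int_0^\infty[\min(1,t)-\min(x,t)]\,t^{-2}dt$, and $u(t)\le\min(1,t)$. Fatou's lemma and (18) give
$$\int_0^\infty\frac{\min(1,t)-\bar u(t)}{t^2}\,dt\le\frac{\theta^2}2=\int_0^\infty\frac{\min(1,t)-u_\theta(t)}{t^2}\,dt .$$
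By continuity, the last two displays force $\bar u=u_\theta$. This proves (b).

### B. The case $N/M\to r>0$

Constants may now depend on $r$. We use the priors of Lemma 2 with $\nu m\gamma^2=\theta/\sigma$. Then $m\gamma^2\asymp1/L$, and (4) gives $\mu\sim\rho_\theta$. We shall choose the signs in $A$ so that $a\lesssim M^{-1/2}$. For any such choice, (4) and Jensen's inequality for the normalizing constant give
$$\pi_1\{s_0\le(1-\eta)\mu\}\le\exp\{-\nu M\mu(\eta-O(a))\}\to0 ,$$
since $M\mu\asymp p$. As $s(R)=s_0(1+O(a))$, part (a) follows.

For (b), put $\ell=-\nu m\log\det(I+\hat B)$. Its quadratic term in $\hat B$ is $\theta T/\sigma$ plus a constant. We must show that the remaining terms fluctuate negligibly.

Under $\mathcal H_0$ we may write $P_k=Q_k^HQ_k$, where the $Q_k$ are the first $N$ rows of independent Haar matrices in $SO(M)$ or $SU(M)$. Up to a block-unitary conjugation, which does not affect $\ell$,
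$$\hat B=\mathcal Q\mathcal A\mathcal Q^H,\qquad\mathcal Q=\operatorname{diag}(Q_k),\qquad\mathcal A=A\otimes I_M .$$
For $\Xi=\operatorname{diag}(\Xi_k)$ in the Lie algebra, let $\partial_\Xi$ be the derivative along $\mathcal Qe^{t\Xi}$, and put $|\nabla g|=\sup_{\|\Xi\|=1}\partial_\Xi g$. The product Haar measure satisfies a logarithmic Sobolev inequality with constant $O(1/M)$, independently of $L$ [17, Theorem 5.16]. Consequently, 1-Lipschitz functions are sub-Gaussian with variance factor $O(1/M)$, and for an absolute constant $c_1$,
$$\operatorname{Var}_0g\le\frac{c_1}ME_0|\nabla g|^2,\qquad E_0e^{g-E_0g}\le E_0e^{c_1|\nabla g|^2/M}.\tag{19}$$
The last inequality is from [18, Theorem 2.1].

*Step 1: the gradient.* Suppose $a\lesssim M^{-1/2}$. Fix $k$, and let a subscript $-k$ denote deletion of block $k$. Define
$$\mathcal E=\mathcal Q_{-k}^H\big[(I+\hat B_{-k})^{-1}-I\big]\mathcal Q_{-k},\qquad S_k=\gamma^2\sum_{l\ne k}P_l+\sum_{l,j\ne k}A_{kl}A_{kj}\mathcal E_{lj}.$$
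The Schur complement formula reads
$$\det(I+\hat B)=\det(I+\hat B_{-k})\det(I-Q_kS_kQ_k^H).$$
The matrix $S_k$ does not depend on $Q_k$, and $\|S_k\|_{\rm op}\le2L\gamma^2\lesssim1/M$. Write $S_k^\circ=\gamma^2(H_k+\Theta_k)$, where $H_k=\sum_{l\ne k}P_l^\circ$. Differentiating in block $k$ gives
$$\partial_{\Xi_k}\ell=\nu m\gamma^2\operatorname{tr}\big\{(I-Q_kS_kQ_k^H)^{-1}Q_k[\Xi_k,H_k+\Theta_k]Q_k^H\big\},$$
$$\partial_{\Xi_k}(\theta T/\sigma)=\nu m\gamma^2\operatorname{tr}\big\{Q_k[\Xi_k,H_k]Q_k^H\big\}.$$
The nuclear norm of a commutator $[\Xi,S]$ is at most $2\|\Xi\|\|S\|$. Therefore
$$|\nabla(\ell-\theta T/\sigma)|^2\lesssim\frac1{L^2}\sum_k\Big(\|\Theta_k\|^2+\frac{\|H_k\|^2}{M^2}\Big),\qquad|\nabla(\theta T/\sigma)|^2\lesssim\frac1{L^2}\sum_k\|H_k\|^2 ,\tag{20}$$
and $E_0\|H_k\|^2\le p$.

*Step 2: the signs.* Choose the signs above the diagonal of $A$ independently and uniformly. Then $E\|A\|_{\rm op}\lesssim\gamma\sqrt L\asymp M^{-1/2}$ [15, Corollary 4.4.8]. So the event $\mathcal O=\{\|A\|_{\rm op}\le c_2M^{-1/2}\}$ has probability at least $1/2$ for a suitable $c_2$. It is contained in $\mathcal O_k=\{\|A_{-k}\|_{\rm op}\le c_2M^{-1/2}\}$, which does not involve the signs in row $k$.

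Condition on $A_{-k}$ in $\mathcal O_k$. The matrix $\mathcal E$ has rank at most $p$, and the product rule gives
$$\|\mathcal E\|_{\rm op}\lesssim M^{-1/2},\qquad\|\partial_\Xi\mathcal E\|\lesssim M^{-1/2}\|\Xi\| .$$
Averaged over the signs in row $k$, the terms of $\Theta_k$ with $l\ne j$ contribute a mean square of at most $2\|\mathcal E\|^2\lesssim p/M\le L$.

The terms with $l=j$ add up to $(\sum_l\mathcal E_{ll})^\circ$, which has mean zero by rotation invariance. Its coordinate along a unit $S\in\mathbb V$ is $\langle I\otimes S,\mathcal E\rangle$. This coordinate is $O(\sqrt{L/M})$-Lipschitz, so its variance is $\lesssim L/M^2$ by (19). Summing over the $n\le M^2$ coordinates again gives a mean square $\lesssim L$.

By (20), the average over signs of $\mathbf 1_{\mathcal O}E_0|\nabla(\ell-\theta T/\sigma)|^2$ is bounded. We can therefore fix $A\in\mathcal O$ for which
$$E_0|\nabla(\ell-\theta T/\sigma)|^2\lesssim1,\qquad E_0|\nabla\ell|^2\lesssim M .\tag{21}$$
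By (19), $\operatorname{Var}_0(\ell-\theta T/\sigma)\lesssim1/M$. Lemma 3(c) now shows that $\ell-E_0\ell$ converges in law to $\theta\zeta$.

*Step 3: the normalizing constant.* We have $\partial_\Xi\hat B=\mathcal Q[\Xi,\mathcal A]\mathcal Q^H$, whose Frobenius norm is at most $2a\|\Xi\|$. For a second direction $\Upsilon$, the matrix $\partial_\Upsilon\partial_\Xi\hat B$ has nuclear norm at most $4a\|\Xi\|\|\Upsilon\|$. It is traceless, because $\operatorname{tr}\hat B\equiv0$. With $\Omega=(I+\hat B)^{-1}$, it follows that
$$|\partial_\Upsilon\partial_\Xi\ell|=\nu m\,\big|\operatorname{tr}(\Omega\,\partial_\Upsilon\hat B\,\Omega\,\partial_\Xi\hat B)-\operatorname{tr}\big((\Omega-I)\,\partial_\Upsilon\partial_\Xi\hat B\big)\big|\lesssim ma^2\|\Xi\|\|\Upsilon\| .$$
Since $ma^2\lesssim1$, the function $|\nabla\ell|$ is $O(1)$-Lipschitz. Its mean is $O(\sqrt M)$ by (21). Sub-Gaussian concentration and (19) then give, for large $M$,
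$$E_0e^{2(\ell-E_0\ell)}\le E_0e^{4c_1|\nabla\ell|^2/M}\lesssim1 .$$
Thus $e^{\ell-E_0\ell}$ is uniformly integrable, and its mean tends to $e^{\theta^2/2}$. By (3), $\Lambda$ converges in law to $e^{\theta\zeta-\theta^2/2}$, which proves (b). ∎
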